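# The Chevalley restriction theorem for commuting schemes of little adjoint modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that the invariants of a little adjoint module restrict isomorphically to the Weyl group invariants of its zero weight space. We extend this to the scheme of commuting $d$-tuples and compute the kernel of restriction for every $d$ and every type. The kernel is zero for pairs. For $d\ge3$ it is nonzero exactly for $G_2$ and $F_4$, where it is a single irreducible $GL_d$-module. For $F_4$ and $Sp_6$ we also find the radical ideal and the irreducible components of the whole commuting scheme for every $d$, and prove that the components have rational singularities.

## 1. Introduction

Let $G$ be a simply connected simple complex group with two root lengths. Let $V$ be its little adjoint module, whose highest weight is the short dominant root, and let $\langle\,,\rangle$ be an invariant form on $V$. Let $\mathfrak c$ be the zero weight space and $W$ the group generated by the short simple reflections. Then $W\cong S_n$, and $\mathfrak c$ is its reflection representation. Here $n=2$ in types $B$ and $G_2$, $n=3$ in type $F_4$, and $n$ is the rank in type $C_n$.

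Define $\mu:\Lambda^2V\to\mathfrak g$ by $(\mu(x,y),\xi)=\langle\xi x,y\rangle$. The *commuting scheme* is
$$\mathfrak E_d=\operatorname{Spec}A_d,\qquad A_d=\mathbb C[V^d]/(\mu(x_i,x_j):i<j).$$
It contains $\mathfrak c^d$, so there is a restriction map
$$\operatorname{res}_d:A_d^G\longrightarrow\mathbb C[\mathfrak c^d]^W .$$

### Known results

Panyushev [P, Theorem 3.1] proved that $\operatorname{res}_1$ is an isomorphism. He also proved that $\mathfrak E_2$ is irreducible [P, Theorem 5.1], and suggested that almost all results on adjoint modules should have little adjoint analogues.

Restriction theorems *modulo nilpotents* are due to Tevelev [Te] for symmetric spaces, which cover types $B$, $C$ and $F_4$. See [BLLT, Ka] for polar representations. Nilpotents do occur in that generality, already for pairs [BLLT].

For adjoint modules, the scheme-theoretic restriction theorem holds for all $d$ for $\mathfrak{gl}_n$ [Do, Va] and $\mathfrak{sp}_{2n}$ [CN], and for $d=2$ in all types [LNY]. Sempliner and Yang [SY] recently showed that the adjoint commuting scheme of pairs is normal and Cohen–Macaulay.

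Nadimpalli and Pattanayak [NP] treat the scheme-theoretic problem for classical symmetric pairs, including the little adjoint modules of types $B$ and $C$. Normality of the commuting variety is known for symmetric pairs of maximal rank [P94], which ours are not. Dimensions of higher commuting varieties of symmetric pairs are studied in [Pa].

### Results

Write $S_\lambda$ for the Schur functor of a partition $\lambda$.

**Theorem A.** *For every $d$, the map $\operatorname{res}_d$ is surjective. Its kernel is the nilradical of $A_d^G$ and is annihilated by all invariants of positive degree. It is as follows.*

| type | kernel spanned by | as a $GL_d$-module |
|---|---|---|
| $B$, $C$ | $0$ | $0$ |
| $G_2$ | the values $\phi(x_i,x_j,x_k)$ of the invariant 3-form | $\Lambda^3\mathbb C^d$ |
| $F_4$ | the $3\times3$ minors of $(\langle x_i,x_j\rangle)$ | $S_{(2,2,2)}\mathbb C^d$ |

*In particular, in every type the symplectic reduction $\mathfrak E_2/\!/G$ is isomorphic to $\mathfrak c^2/W$ as a scheme.*

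The next theorem describes all functions, not only invariants, in the two cases with $\dim\mathfrak c=2$. There $V$ is the traceless part of a cubic Jordan algebra. Let $x*y$ be the traceless part of the Jordan product, and let $\mathfrak a\subset V$ be the 3-dimensional subspace defined in §4. Put $X_d=\overline{G\mathfrak c^d}$ and $Y_d=\overline{G\mathfrak a^d}$.

**Theorem B.** *Let $G$ be $F_4$ or $Sp_6$, and let $d\geq1$.*

1. *The ideal of $(\mathfrak E_d)_{\rm red}$ is generated by the quadrics $\mu(x_i,x_j)$ and the cubics $\mu(x_i*x_j,x_k)$. For $Sp_6$, the scheme $\mathfrak E_d$ is reduced for all $d$. For $F_4$, it is non-reduced for all $d\ge2$.*
2. *For $d\le2$, $(\mathfrak E_d)_{\rm red}=X_d$. For $d\ge3$ there are exactly two irreducible components, $X_d$ and $Y_d$. Inside $(\mathfrak E_d)_{\rm red}$, the ideal of $X_d$ is generated by the $x_i\wedge x_j\wedge x_k$, and the ideal of $Y_d$ by the $x_i*x_j$ and $\langle x_i,x_j\rangle$.*
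3. *$X_d$ and $Y_d$ have rational singularities. In particular they are normal and Cohen–Macaulay.*

So for $F_4$, the analogue of [SY] is false for the commuting scheme and true for the underlying variety.

The first row of Theorem A is known [NP], and we include a short proof. To my knowledge the other two rows and Theorem B are new. I do not determine whether $\mathfrak E_2$ itself is reduced for $Sp_{2n}$ with $n\ge4$.

**Conventions.** We write $A=A_d$ and view $x_i$ as an element of $A\otimes V$. The letters $a,b,c,e,f$ denote $\mathbb C$-linear combinations of the $x_i$. The ideal generated by a tensor means the ideal generated by its coordinates. Polynomial identities on $V$ remain valid over any commutative $\mathbb C$-algebra.

## 2. Power sums, and types B and C

Let $R=\mathbb C[t_1,\dots,t_d]$. For $\varphi\in R$ put $[\varphi]=\sum_i\varphi^{(i)}\in R^{\otimes n}$. Then
$$\mathbb C[\mathfrak c^d]^W=(R^{\otimes n})^{S_n}/([t_1],\dots,[t_d]).$$
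Let $E_k$ be Newton's polynomial, which expresses the $k$-th elementary symmetric function in power sums. The next lemma is classical (see [BR]). Using it to invert restriction is the spectral data method of [CN].

**Lemma 1.** *Let $\mathcal A$ be a commutative algebra and $\tau:R\to\mathcal A$ a linear map with $\tau(1)=n$. Suppose that $E_{n+1}(\tau(\varphi),\dots,\tau(\varphi^{n+1}))=0$ for all $\varphi$. Then $[\varphi]\mapsto\tau(\varphi)$ defines a homomorphism $(R^{\otimes n})^{S_n}\to\mathcal A$.*

*Proof.* Work in the polynomial ring on symbols $[m]$, where $m$ runs over the nonconstant monomials. The polarizations $\Phi_k$ of $k!E_k$ satisfy
$$\Phi_{k+1}(m_0,\dots,m_k)=[m_0]\Phi_k(m_1,\dots,m_k)-\sum_{j\ge1}\Phi_k(m_1,\dots,m_0m_j,\dots,m_k).$$
By triangularity the $\Phi_k(m_1,\dots,m_k)$, indexed by multisets, form a basis. Their images in $R^{\otimes n}$ are the sums of $m_1^{(i_1)}\cdots m_k^{(i_k)}$ over distinct indices. For $k\le n$ these form a basis of the invariants, and for $k>n$ they vanish. By the recursion, the kernel is generated by the values of $\Phi_{n+1}$. ∎

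**Type C.** Here $V$ consists of the traceless self-adjoint operators on the symplectic space $\mathbb C^{2n}$, and $\mu$ is the commutator. The invariants of $V^d$ are generated by traces of words [Pr]. So $A^G$ is generated by the elements $\tau(\varphi)=\frac12\operatorname{Tr}\varphi(x_1,\dots,x_d)$.

The eigenvalues of a self-adjoint operator have even multiplicities, so Lemma 1 applies. It gives a surjection $\sigma:\mathbb C[\mathfrak c^d]^W\to A^G$ with $\operatorname{res}_d\circ\,\sigma=\mathrm{id}$. Hence $\operatorname{res}_d$ is an isomorphism.

**Type B.** Here $\mu(a,b)=a\wedge b$. The invariants are generated by inner products and determinants [We]. In $A$ the determinants vanish, and $\langle a,b\rangle\langle c,e\rangle$ is symmetric in all four letters. These symmetries are the defining relations of the Veronese ring $\mathbb C[\mathfrak c^d]^W$, so $\operatorname{res}_d$ is an isomorphism.

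## 3. Type $G_2$

The cross product on $V=\mathbb C^7$ satisfies
$$(u\times v)\times u=\langle u,u\rangle v-\langle u,v\rangle u.\tag{1}$$
Put $\phi(u,v,w)=\langle u\times v,w\rangle$. There is an orthogonal decomposition $\Lambda^2V=\mathfrak g\oplus\{\iota_w\phi:w\in V\}$. The first projection is $\mu$, and the second sends $u\wedge v$ to $\frac13\iota_{u\times v}\phi$. By Schwarz [Sc], $\mathbb C[V^d]^G$ is generated by the inner products, the values of $\phi$, and the values of an alternating 4-form.

Over $A$ we have $a\wedge b=\frac13\iota_{a\times b}\phi$. Contracting with $a$ and comparing with (1) gives $\langle a,a\rangle b=\langle a,b\rangle a$. By polarization, $\langle a,b\rangle c$ is symmetric in $a,b,c$. This has two consequences. First, as in type $B$, the inner products generate a subalgebra that restricts isomorphically onto $\mathbb C[\mathfrak c^d]^W$. Second, $\langle a,b\rangle\,c\otimes e$ is symmetric in all four letters, so
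$$\langle a,b\rangle\,c\wedge e=0.\tag{2}$$

Any 3-form $\eta$ orthogonal to $\mathfrak g\wedge V$ is a multiple of $\phi$. Indeed, $\iota_v\eta=\iota_{Tv}\phi$ for some linear map $T$, and $Tv\times v=0$. By (1), every non-isotropic vector is an eigenvector of $T$, so $T$ is scalar. Therefore over $A$
$$a\wedge b\wedge c=\tfrac17\phi(a,b,c)\,\phi .$$
Contracting with $e$ and using (2) gives $\phi(a,b,c)\,e=0$. Thus $\phi(a,b,c)$ annihilates every element of positive degree. It also follows that $a\wedge b\wedge c\wedge e=0$, so the 4-form vanishes in $A$.

Hence the kernel of $\operatorname{res}_d$ is spanned by the $\phi(x_i,x_j,x_k)$ with $i<j<k$. They are linearly independent in $A$: since $(\mathfrak g\otimes V)^G=0$, the defining ideal contains no cubic invariant. This proves Theorem A for $G_2$.

## 4. The cubic Jordan algebras and the component $Y_d$

From now on $G$ is $F_4$ or $Sp_6$. Then $J=\mathbb C1\oplus V$ is the Jordan algebra of Hermitian $3\times3$ matrices over the complexified octonions or quaternions. We have $\mathfrak g=\operatorname{Der}J$, and $\mathbb C1\oplus\mathfrak c=\mathbb C^3$ is the diagonal subalgebra.

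**We write $pq$ for $p*q$.** Normalize $\langle p,q\rangle=\frac13\operatorname{tr}(p\circ q)$, so that the Jordan product is $p\circ q=pq+\langle p,q\rangle1$. The form $\langle pq,r\rangle$ is symmetric. Put $L_pu=p\circ u$ and $\ell_pu=pu$.

In Bourbaki's coordinates, define three weights of $V$:

| | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ |
|---|---|---|---|
| $F_4$ | $(1,0,0,0)$ | $\frac12(1,1,1,1)$ | $\frac12(1,1,1,-1)$ |
| $Sp_6$ | $(1,1,0)$ | $(1,0,1)$ | $(0,1,1)$ |

Let $v_r$ be a weight vector of weight $\gamma_r$, and let $\mathfrak a$ be the span of $v_1,v_2,v_3$. We use the standard decompositions
$$S^2V=V_{2\gamma_1}\oplus V\oplus\mathbb C,\qquad\Lambda^2V=V_{\gamma_1+\gamma_2}\oplus\mathfrak g.\tag{3}$$
The dimensions are $324+26+1$ and $273+52$ for $F_4$, and $90+14+1$ and $70+21$ for $Sp_6$.

By (3), $\mu(p,q)$ is a fixed nonzero multiple of the derivation $D(p,q)=[L_p,L_q]$. For $p,q,r\in V$ we have
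$$D(p,q)r=p(qr)-q(pr)+\langle q,r\rangle p-\langle p,r\rangle q,\tag{4}$$
$$p(qr)+q(rp)+r(pq)=\tfrac12\big(\langle p,q\rangle r+\langle q,r\rangle p+\langle r,p\rangle q\big),\tag{5}$$
$$D(pq,r)+D(qr,p)+D(rp,q)=0.\tag{6}$$
Here (5) is the polarized Cayley–Hamilton identity and (6) is the polarized Jordan identity.

Let $P_d=A_d/(x_i\circ x_j)$. For a partition $\lambda$ with at most three rows, put $\hat\lambda=\sum\lambda_r\gamma_r$. Put $\Delta_k=\det(\langle v_r,x_i\rangle)_{r,i\le k}$. Let $K_k\subset\Lambda^kV$ be the space of alternating tensors killed by applying $\mu$ to two slots.

**Lemma 2.** *As a $GL_d\times G$-module,*
$$P_d=\bigoplus_{\lambda\text{ with at most 3 rows}}S_\lambda\mathbb C^d\otimes V_{\hat\lambda},$$
*with highest weight vectors $\Delta_1^{\lambda_1-\lambda_2}\Delta_2^{\lambda_2-\lambda_3}\Delta_3^{\lambda_3}$. Moreover $P_d=\mathbb C[Y_d]$, and only partitions with at most three rows occur in $A_d$.*

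*Proof.* We use Kostant's Casimir method [Ko, P01]. The Casimir operator $C$ acts on $V_\nu$ by $C(\nu)=(\nu,\nu+2\rho)$. This is strictly increasing for the dominance order on dominant weights. In both cases $C(\gamma_1)=12$ and $C(\gamma_1+\gamma_2)=24$. On $\mathfrak g$, the value of $C$ is $18$ or $16$.

On $V^{\otimes k}$ write $C=12k+2\sum_{i<j}\Omega_{ij}$, where $\Omega$ is the split Casimir on $V\otimes V$. It acts by $(\gamma_1,\gamma_1)$ on $V_{2\gamma_1}$, by $0$ on $V_{\gamma_1+\gamma_2}$, and by a negative scalar on $\mathfrak g$. Using a Hermitian form invariant under a compact form of $G$, we see that $C\le12k$ on $\Lambda^kV$, and that the $12k$-eigenspace is $K_k$.

Let $\nu$ be a highest weight of $K_k$. A constituent of $\Lambda^kV$ containing the weight $\nu$ has highest weight $\ge\nu$, and hence equal to $\nu$ by maximality of $C$. So any nonzero wedge of weight vectors of total weight $\nu$ is a highest weight vector in $K_k$. Its factors span a Borel-stable subspace on which $\mu$ vanishes.

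Such a subspace is built from $v_1$ by adding one weight at a time, each new weight being an old one minus a simple root. Apart from $\gamma_1\to\gamma_2\to\gamma_3$, the only such steps from the $\gamma_r$ are
$$\gamma_3\to\tfrac12(1,1,-1,1)\ \text{ for }F_4,\qquad \gamma_2\to(1,0,-1),\ \ \gamma_3\to(0,1,-1)\ \text{ for }Sp_6.$$
In each of these steps the two weights sum to a long root, so $\mu$ is nonzero on the corresponding pair of vectors. On the other hand, $\mu$ and $\circ$ vanish on $\mathfrak a$, because $\gamma_r+\gamma_s$ is neither zero nor a root. Therefore
$$K_k=V_{\gamma_1+\dots+\gamma_k}\quad(k\le3),\qquad K_k=0\quad(k\ge4).$$

In $A_d$, the coordinates of $x_1\wedge\dots\wedge x_k$ span a copy of $K_k^*\cong K_k$. The $GL_d$-highest weight vectors of weight $\lambda$ are spanned by products of such coordinates, one for each column of $\lambda$. This proves the last assertion. It also shows that the multiplicity space $P_\lambda$ of $S_\lambda\mathbb C^d$ in $P_d$ is a quotient of $\bigotimes_jK_{\lambda'_j}$, where the $\lambda'_j$ are the column lengths.

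Next, $C$ is scalar on $P_\lambda$. Indeed, by (3), the multilinear part of $P_k$ is dual to the space of tensors in which every pair of slots lies in $V_{2\gamma_1}\oplus V_{\gamma_1+\gamma_2}$. On this space $2\Omega_{ij}=(\gamma_1,\gamma_1)(1+s_{ij})$, where $s_{ij}$ is the transposition. The sum of all transpositions is central, so the claim follows by Schur–Weyl duality.

The stated product of minors has $G$-weight $\hat\lambda$. It is nonzero when $x_r$ is a nonzero vector of weight $-\gamma_r$ for $r\le3$ and the other $x_i$ are zero. This point lies in $Y_d$, since the Weyl group of $G$ contains $-1$. So $V_{\hat\lambda}$ occurs in $P_\lambda$ and survives in $\mathbb C[Y_d]$. It occurs once in $\bigotimes_jK_{\lambda_j'}$, and all other constituents have smaller Casimir value. Hence $P_\lambda=V_{\hat\lambda}$, and the surjection $P_d\to\mathbb C[Y_d]$ is injective. ∎

## 5. Proof of Theorem A for $F_4$

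Suppose that $D$ vanishes on each pair among $p,q,r$, over any coefficient ring. By (4), $p(qr)+\langle q,r\rangle p$ is symmetric in $p,q,r$. Then (5) gives
$$p(qr)=\tfrac12\big(\langle p,q\rangle r+\langle p,r\rangle q-\langle q,r\rangle p\big).\tag{7}$$
In particular (7) holds for $a,b,c$ over $A$.

Let $I\subset A^G$ be the subalgebra generated by all $\langle a,b\rangle$ and $\langle ab,c\rangle$, and let $I_+$ be its part of positive degree. Let $M\subset A\otimes V$ be the $I$-span of all $a$ and $ab$. By (7), by (5) applied to $(ab,c,e)$, and by (6) applied to $(a,b,ce)$,
$$c(ab),\ (ab)(ce)\in I_+M,\qquad\langle ab,ce\rangle\in I_+,\qquad D(ab,ce)=0.\tag{8}$$
So $\mathcal J=I1\oplus M$ is a Jordan subalgebra of $A\otimes J$. These observations also hold for $Sp_6$.

### Step 1: $A^G=I$

Let $\bar A=A/I_+A$, and filter it by the powers of the ideal generated by the $x_ix_j$. By (8), $\operatorname{gr}\bar A$ is a quotient of $P_d\otimes P_{d'}$, where $d'=\binom{d+1}2$. The generic vectors $y_k$ of the second factor map to the classes of the $x_ix_j$. The pairings $\langle x_i,y_k\rangle$ map to zero.

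All $G$-modules are self-dual, and $\hat\lambda$ determines $\lambda$. So Lemma 2 gives
$$(P_d\otimes P_{d'})^G=\bigoplus_\lambda S_\lambda\mathbb C^d\otimes S_\lambda\mathbb C^{d'}.$$
The highest weight vectors of this module are the products of leading minors of size at most 3 of $(\langle x_i,y_k\rangle)$. Indeed, these have the right weights, and they are nonzero when $x_r$ and $y_r$ have weights $\gamma_r$ and $-\gamma_r$. Thus this invariant ring is generated by the pairings.

It follows that $\bar A^G=\mathbb C$. Hence $A^G=\mathbb C+I_+A^G$, and $A^G=I$ by induction on degree.

### Step 2: the Gram minors generate the kernel

Let $\Gamma(a,b,e)$ be the Gram determinant, and let $\mathfrak n\subset I$ be the ideal generated by the $3\times3$ minors of $(\langle x_i,x_j\rangle)$. Since $\dim\mathfrak c=2$, restriction kills $\mathfrak n$.

For any $p$ we have $D(p,c)e-D(p,e)c=D(e,c)p=0$. So $\langle D(p,c)e,f\rangle$ is symmetric in $c,e$ and skew in $e,f$. Hence
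$$\langle D(p,c)e,f\rangle=0.\tag{9}$$
By (4) and (5), $D(p,b)b=\frac32\langle b,b\rangle p-3b(bp)$. Taking $p=aa$ and using (7), we get
$$D(aa,b)b=\tfrac32\big(\langle b,b\rangle aa-2\langle a,b\rangle ab+\langle a,a\rangle bb\big).\tag{10}$$
Also (7) gives $\langle ab,ee\rangle=\langle a,e\rangle\langle b,e\rangle-\frac12\langle a,b\rangle\langle e,e\rangle$. Therefore
$$\langle D(aa,b)b,ee\rangle=-\tfrac32\,\Gamma(a,b,e).\tag{11}$$

Let $\mathcal R=\{p\in\mathcal J:\operatorname{tr}(p\circ\mathcal J)\subset\mathfrak n\}$. It is an ideal, because the trace form is associative. The expression $D(ab,c)e$ is symmetric in $a,b$ and in $c,e$. By (9), (11) and polarization, it lies in $\mathcal R$.

So the $I$-linear derivation $D(ab,c)$ sends the generators of $\mathcal J$, and hence all of $\mathcal J$, into $\mathcal R$. By (8), every $D(p,q)$ with $p,q\in\mathcal J$ is an $I$-linear combination of such derivations. Thus $\mathcal J/\mathcal R$ is associative.

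Compose the homomorphism $R\to\mathcal J/\mathcal R$, $t_i\mapsto x_i$, with the trace to $I/\mathfrak n$. The identity $E_4(\operatorname{tr}p,\dots,\operatorname{tr}p^4)=0$ holds on $J$, so Lemma 1 applies with $n=3$. It gives a surjection $\mathbb C[\mathfrak c^d]^W\to I/\mathfrak n$ whose composite with restriction is the identity. So $\operatorname{res}_d$ is onto, with kernel $\mathfrak n$.

### Step 3: $I_+\mathfrak n=0$

By Lemma 2, the $GL_d$-highest weight vectors of $A$ involve only $x_1,x_2,x_3$. So we may assume $d=3$. Fix $e$ and put
$$g=(\langle x_i,x_j\rangle),\qquad h=(\langle x_ix_j,e\rangle),\qquad\Gamma=\det g.$$
Identify $a,b,e$ with their coefficient columns in $\mathbb C^3$. For a symmetric matrix $s$ and $w=a\times b$, the adjugate satisfies
$$w^{\mathsf T}\operatorname{adj}(s)\,w=s(a,a)s(b,b)-s(a,b)^2.$$

By (9), the right side of (10) is orthogonal to $e$. This says exactly that
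$$\operatorname{adj}(g+th)=\operatorname{adj}g+t^2\operatorname{adj}h.$$
Multiply by $g+th$ and compare the coefficients of $t$ and $t^2$ with those of $\det(g+th)$. Each of $h\operatorname{adj}g$ and $g\operatorname{adj}h$ equals its own trace times the identity matrix. So both vanish. In particular $\Gamma h=0$.

Now expand $0=\langle D(a,b)(ae),be\rangle$ using (4) and (7). The result is
$$h(a,a)h(b,b)-h(a,b)^2=\tfrac14\Gamma(a,b,e)-\tfrac12\langle e,e\rangle\big(\langle a,a\rangle\langle b,b\rangle-\langle a,b\rangle^2\big).$$
Equivalently, $\operatorname{adj}h=\frac14\Gamma\,e\,e^{\mathsf T}-\frac12\langle e,e\rangle\operatorname{adj}g$. Multiplying by $g$ and taking the trace gives $0=-\frac54\langle e,e\rangle\Gamma$. Thus $\Gamma$ annihilates all the generators of $I$.

### Step 4: the Gram minors are nonzero

Etingof and Kac [EK] use a similar multiplicity-one phenomenon for the adjoint module of $G_2$.

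Let $\pi$ be the orthogonal projector of $V^{\otimes3}$ onto $K_3\neq0$, viewed as a tensor in $K_3\otimes K_3\subset V^{\otimes6}$. We claim that applying $\mu$ to any two slots kills $\pi$. This is clear for two slots in the same factor. By skew-symmetry, it remains to treat the third and sixth slots.

Since $K_3\subset K_2\otimes V$, this contraction is, up to sign, the equivariant map
$$T:\mathfrak g\to\operatorname{End}K_2,\qquad T(\xi)=\operatorname{tr}_3(\pi\,\xi^{(3)}),$$
where $\operatorname{tr}_3$ is the partial trace. The multiplicity of $\mathfrak g$ in $\operatorname{End}V_\nu$ is the number of nonzero Dynkin labels of $\nu$. For $F_4$ the weight $\gamma_1+\gamma_2$ is fundamental. Hence $T(\xi)=\kappa\,\xi|_{K_2}$ for a scalar $\kappa$.

Multiply by $\xi|_{K_2}$, take the trace, and sum over an orthonormal basis of $\mathfrak g$. This gives
$$24\,\kappa\dim K_2=\operatorname{tr}\big(\pi(\Omega_{13}+\Omega_{23})\big)=0,$$
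because each $\Omega_{ij}$ vanishes on $K_3$. So $\kappa=0$, which proves the claim.

Thus $\pi$ defines a linear functional on the multilinear part of $A_6$. Its value on $\det(\langle x_i,x_{j+3}\rangle)_{i,j\le3}$ is $6\dim K_3\ne0$. The $3\times3$ Gram minors span the irreducible module $S_{(2,2,2)}\mathbb C^d$ in $\mathbb C[V^d]$. So $\Gamma(x_1,x_2,x_3)$ is nonzero in $A_6$. The natural map $A_3\to A_d$ is split injective for $d\ge3$, so it is nonzero in every such $A_d$.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $A'=A/(D(x_ix_j,x_k))$. We now write $I,M,\mathcal J$ for the images of these objects over $A'$. By (8), $D(p,q)=0$ for all $p,q\in M$. So $\mathcal J$ is associative, and (7) holds on $M$.

### 6.1. Identities over $A'$

**Lemma 3.** *Restriction gives isomorphisms $I\cong\mathbb C[\mathfrak c^d]^W$ and $M\cong(\mathbb C[\mathfrak c^d]\otimes\mathfrak c)^W$.*

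*Proof.* Taking the first diagonal entry identifies $(\mathbb C[\mathfrak c^d]\otimes\mathbb C^3)^W$ with the quotient of $R\otimes(R^{\otimes2})^{S_2}$ by the linear power sums.

Let $\psi:R\to\mathcal J$ send $t_i$ to $x_i$, and put $\tau(\varphi)=\operatorname{tr}(\psi\varphi)1-\psi\varphi$. The identity
$$E_3(\operatorname{tr}p-p,\ \operatorname{tr}p^2-p^2,\ \operatorname{tr}p^3-p^3)=0$$
holds for diagonal $p$, and so on all of $J$ by density. Lemma 1 therefore applies to $\tau$, with $n=2$ and $\mathcal A=\mathcal J$. Together with $\psi$ it gives a surjection $(\mathbb C[\mathfrak c^d]\otimes\mathbb C^3)^W\to\mathcal J$. Its composite with restriction is the identity. ∎

**Lemma 4.** *Let $p,q,r,s\in M$, and view $\Theta=p\wedge q\wedge r$ as an alternating tensor. Then*
$$(rp)\wedge q+p\wedge(rq)=0,\tag{12}$$
$$(sp)\wedge q\wedge r=0,\qquad\ell_s^{(1)}\Theta=0,\qquad\iota_s\Theta=0.\tag{13}$$

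*Proof.* Identify $p\otimes q$ with the operator $u\mapsto\langle q,u\rangle p$. On all of $A'\otimes V$, identities (4) and (5) read
$$[\ell_p,\ell_q]=q\wedge p,\qquad\ell_p\ell_q+\ell_q\ell_p+\ell_{pq}=\tfrac12(\langle p,q\rangle+p\otimes q+q\otimes p).$$
Put $X=p\wedge qr$, $Y=q\wedge rp$ and $Z=r\wedge pq$. Taking the commutator of $\ell_r$ with the second identity gives
$$(X-Z)+(Y-Z)-Z=-\tfrac12(X+Y).$$
So $X+Y=2Z$. By cyclic symmetry $X=Y=Z$, which proves (12).

By (12), moving $s$ from one factor of a wedge to another changes the sign. Three such moves give the first identity in (13). Also $\ell_s^{(i)}+\ell_s^{(j)}$ kills $\Theta$ for each pair $i\neq j$, which gives the second.

Finally, the operators $\ell_p^{(1)}+\ell_p^{(2)}$ kill $s\wedge r$, and hence so do their commutators:
$$(\langle p,s\rangle q-\langle q,s\rangle p)\wedge r+s\wedge(\langle p,r\rangle q-\langle q,r\rangle p)=0.$$
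The cyclic sum over $p,q,r$ is $2\iota_s\Theta=0$. ∎

Define ideals $\mathfrak d=(x_i\wedge x_j\wedge x_k)$ and $\mathfrak p=(x_i\circ x_j)$ of $A'$. Then $A'/\mathfrak p=P_d$. Put $Q=A'/\mathfrak d$.

**Lemma 5.** $\mathfrak d\cap\mathfrak p=0$.

*Proof.* Only $GL_d$-types with at least three rows occur in $\mathfrak d$. The corresponding part of $\mathfrak p$ is spanned by the coordinates of the tensors $(x_{i_1}\circ x_{i_2})\otimes x_{i_3}\otimes\cdots$, alternated in three of the indices. If both $i_1$ and $i_2$ are among the three, the result is zero. So it suffices to show, for $\Theta=a\wedge b\wedge c$, that
$$L_e^{(1)}\Theta=0,\qquad\langle e,f\rangle\Theta=0,\qquad ef\otimes\Theta=0.$$
The first follows from (13). So does the second, since (7) gives $\langle e,f\rangle=\ell_e\ell_f+\ell_f\ell_e$ on $M$. For the third, expand $ef\wedge a\wedge b\wedge c$ along the first slot. By (13), this wedge vanishes, and so does every term except $ef\otimes\Theta$. ∎

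### 6.2. The main component

Restriction to $\mathfrak c^d$ factors through $Q$, so Lemma 3 also holds over $Q$. By (13), over $Q$ we have
$$p\wedge q\wedge r=0\qquad(p,q,r\in M).\tag{14}$$

Let $H$ be a product of operators $\ell_r$ with $r\in M$. Define $\operatorname{tr}H\in I$ by restricting to $\mathfrak c^d$ and taking the trace on $\mathfrak c$. Then over $Q$
$$Hp\wedge q+p\wedge Hq=(\operatorname{tr}H)\,p\wedge q\qquad(p,q\in M).\tag{15}$$
Indeed, this is trivial for $H=1$, and it is (12) for $H=\ell_r$, whose trace is zero. The same formula holds for $H=r\otimes s$, by contracting (14) with $s$. The general case follows by induction on length, since (7) gives $2\ell_r\ell_s=\langle r,s\rangle+s\otimes r-r\otimes s$ both on $M$ and on $\mathfrak c$.

Let $N$ be the maximal unipotent subgroup of $G$ given by the positive roots. We use two known theorems.

- The quotient of a linear representation by a reductive group has rational singularities [Bo].
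- An affine variety with an action of a connected reductive group has rational singularities if and only if its algebra of invariants under a maximal unipotent subgroup does ([Po]; [Ti, Appendix D]).

**Proposition 6.** *$Q=\mathbb C[X_d]$, and $X_d$ has rational singularities.*

*Proof.* The idea is to let the multiplication on $\mathfrak c$ vary, as in the classical description of cubic algebras by binary cubic forms.

**(a) Generators of $Q^N$.** List the $x_i$ and $x_ix_j$ as $p_1,\dots,p_l$. Filter $Q$ by degree in the coordinates of the $p_j$, with coefficients in $I$. We have $\langle p_i,p_j\rangle\in I$, $p_ip_j\in M$ and $D(p_i,p_j)=0$. So $\operatorname{gr}Q$ is a quotient of $I\otimes P_l$.

Taking $N$-invariants is exact on $G$-modules. By Lemma 2, $Q^N$ is therefore generated over $I$ by the minors $\det(\langle v_r,p_{j_s}\rangle)_{r,s\le k}$ with $k\le3$. Those with $k=3$ vanish by (14). Hence
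$$Q^N\subset I\big[\langle v_1,p\rangle,\langle v_2,p\rangle:p\in M\big].\tag{16}$$

**(b) A model.** Let $\mathbb M$ be the 4-dimensional space of maps $m:S^2\mathfrak c\to\mathfrak c$ with $\operatorname{tr}m(z,\cdot)=0$ for all $z$. It contains the product $*$. Put
$$\mathbb W=\mathbb M\oplus\mathfrak c^d\oplus(\mathfrak c^*)^2,\qquad\mathcal S=\mathbb C[\mathbb W]^{GL(\mathfrak c)},$$
and write points of $\mathbb W$ as $(m,z_1,\dots,z_d,\xi_1,\xi_2)$.

The two fundamental theorems for $GL_2$ [We] present $\mathcal S$ as follows. It is spanned by complete contractions, that is, by directed graphs with vertices $m$ (two inputs and one output), $z_i$ (one output) and $\xi_r$ (one input). The product is disjoint union. The linear relations are spanned by:

- graphs with a loop at a vertex $m$;
- the alternating sums obtained by choosing three edges of a graph and permuting their heads.

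Each connected graph is either a tree with a root $\xi_r$, or a *wheel*, meaning a directed cycle with trees attached.

Assign elements of $Q$ to graphs, multiplicatively over components. A tree with root $\xi_r$ describes a $*$-product $p\in M$ of the $x_i$, and we send it to $\langle v_r,p\rangle$. We send a wheel to its value at $m=*$, which lies in $\mathbb C[\mathfrak c^d]^W=I$.

We check that the relations map to zero. This is clear for loops. For an alternating sum, discard the components that contain no chosen edge, since they give a common factor. Let $k$ be the number of remaining roots. The value of the sum is obtained by pairing a tensor $\omega\in Q\otimes V^{\otimes k}$ with vectors $v_r$. This tensor restricts to zero on $\mathfrak c^d$, because $\dim\mathfrak c=2$.

If $k\le1$, then $\omega$ lies in $I$ or $M$, so $\omega=0$ by Lemma 3.

If $k\ge2$, cut the three edges. Following the arrows, two of the three heads lead to distinct roots. There are two cases.

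- *The third head does not lead to the tail of a cut edge.* Then the three tails carry fixed elements $p,q,r\in M$, and $\omega$ is the image of $p\wedge q\wedge r$ under a $Q$-linear map. (If the third head feeds a wheel, that wheel acts on its input as $\langle s,\cdot\rangle$ for some $s\in M$, by Lemma 3.) So $\omega=0$ by (14).
- *The third head leads to a tail*, through a product $H$ of multiplication operators. The other two tails carry fixed elements $p,q\in M$. Then $\omega$ is the image of $Hp\wedge q+p\wedge Hq-(\operatorname{tr}H)\,p\wedge q$ under a $Q$-linear map. So $\omega=0$ by (15).

We obtain a homomorphism $\operatorname{ev}:\mathcal S\to Q$. Its image contains $I$, because $\operatorname{tr}(\ell_p\ell_q)=\langle p,q\rangle$. By (16), the image contains $Q^N$.

**(c) Injectivity.** For $F\in\mathcal S$, $g\in G$ and $z\in\mathfrak c^d$ we have
$$\operatorname{ev}(F)(gz)=F(*,z,\xi_1^g,\xi_2^g),\qquad\xi_r^g=\langle g^{-1}v_r,\cdot\rangle|_{\mathfrak c}.$$
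The line $\Lambda^2\mathfrak c$ lies in $K_2$, and $K_2$ is spanned by the orbit of $v_1\wedge v_2$. So some pair $(\xi_1^g,\xi_2^g)$ is a basis of $\mathfrak c^*$. The maximal torus and the $SL_2$ of the simple root $\gamma_1-\gamma_2$ induce all of $GL_2$ on the span of $v_1,v_2$. So every basis of $\mathfrak c^*$ occurs.

The stabilizer of $*$ in $GL(\mathfrak c)$ is finite, because it permutes the three nonzero idempotents, which span $\mathfrak c$. Hence the orbit of $*$ is dense in $\mathbb M$.

It follows that $\mathcal S\to Q\to\mathbb C[X_d]$ is injective. The kernel of $Q\to\mathbb C[X_d]$ is thus a $G$-module with no nonzero $N$-invariants, and so it is zero.

**(d) Singularities.** Let $SL_2$ act on the pair $(\xi_1,\xi_2)$. The group $N$ fixes $v_1$ and moves $v_2$ by arbitrary multiples of $v_1$. So it acts on $\operatorname{ev}(\mathcal S)\cong\mathcal S$ through a maximal unipotent subgroup $N_2\subset SL_2$. Therefore
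$$Q^N\cong\mathcal S^{N_2}\cong\mathbb C[\mathbb W\oplus\mathbb C^2]^{GL(\mathfrak c)\times SL_2}.$$
The two quoted theorems show that $X_d$ has rational singularities. ∎

### 6.3. End of the proof

By Lemma 2, the $GL_d\times G$-highest weight vectors of $\mathbb C[Y_d]$ span a polynomial ring. So $Y_d$ also has rational singularities. This proves part 3.

By Lemma 5, $A'$ embeds in $Q\times P_d=\mathbb C[X_d]\times\mathbb C[Y_d]$. Thus $A'$ is reduced, and $\operatorname{Spec}A'=X_d\cup Y_d$. For $d\le2$ we have $\mathfrak d=0$, so $A'=\mathbb C[X_d]$. For $d\ge3$, $Y_d$ contains tuples of rank 3 and $X_d$ does not, while the inner products vanish on $Y_d$ and not on $X_d$. So neither variety contains the other.

It remains to compare $A$ with $A'$. For $Sp_6$ they are equal, because a product of commuting matrices commutes with any matrix that commutes with both factors.

For $F_4$, a general $x\in\mathfrak c$ satisfies $(\mathfrak gx)^\perp=\mathfrak c$, and $G\mathfrak c$ is dense in $V$ [P, Theorem 3.1]. So $G\mathfrak c^2$ contains a nonempty open subset of $\mathfrak E_2$. As $\mathfrak E_2$ is irreducible [P, Theorem 5.1], $D(xx,y)$ vanishes at every commuting pair. By polarization, the cubics $D(x_ix_j,x_k)$ vanish at every point of $\mathfrak E_d$. Hence $A'=A_{\rm red}$.

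Finally, $D(xx,y)$ is a nonzero cubic covariant $V^2\to\mathfrak g$, as one sees by taking $x=\operatorname{diag}(-1,-1,2)=xx$. The cubic part of the defining ideal of $A$ is a quotient of a sum of copies of $\mathfrak g\otimes V$. For $F_4$ the simple constituents of $\mathfrak g\otimes V$ have dimensions $1053$, $273$ and $26$, so none of them is $\mathfrak g$. Hence $A\ne A'$ for $d\ge2$. This proves parts 1 and 2. ∎
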